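# Structure of projective varieties with almost nef anticanonical divisor: a uniform gap theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(X,\Delta)$ be a projective $\epsilon$-lc pair of dimension $n$, polarized by an ample divisor $H$. Suppose that $-(K_X+\Delta)$ becomes nef after adding a pseudoeffective class of small $H$-degree. We prove that

- the Albanese map of $X$ is a locally constant fibration;
- a quasi-étale cover of $X$ is the product of a variety with trivial canonical divisor and a locally constant fibration over an abelian variety with rationally connected fibre.

If $X$ is smooth in codimension two, the admissible degree depends only on $n$ and $\epsilon$. In general it is divided by a local index of the codimension two singularities. No bound on $H^n$ is required. The case of zero error contains the main theorems of J. Wang on klt varieties with nef anticanonical divisor.

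## Introduction

All varieties are complex and all divisors have rational coefficients. A fibration $X\to Y$ is *locally constant* if it has the form $(\widetilde Y\times F)/\pi_1(Y)$ for a diagonal action.

Cao [Cao19] and Cao–Höring [CH19] proved that the Albanese map and the MRC fibration of a projective manifold with nef anticanonical bundle are locally constant. Boundaries were added in [CCM21]. Wang [Wang20] treated singular klt pairs with $-(K_X+\Delta)$ nef: the Albanese map is locally constant, and if $X_{\rm reg}$ is simply connected, then $X$ is the product of a rationally connected variety and a variety with trivial canonical divisor. See also [PZ19, Appendix A].

Matsumura–Wang [MW21] then obtained the structure theorem without any assumption on the fundamental group, and [MWWZ25] extends it to Kähler generalized klt Calabi–Yau pairs. The conjectures of [Wang20] on fundamental groups are treated in [FGSW26] and [BF26]. For log canonical pairs local constancy fails [BFPT24].

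These theorems assume exact nefness, on $X$ or on a birational model. We show that nefness may fail by a definite amount, uniformly over all polarized varieties. For an ample Cartier divisor $H$, define the *defect*
$$\delta_H(X,\Delta)=\inf\{\alpha\cdot H^{n-1}\mid \alpha\text{ is pseudoeffective and }\alpha-(K_X+\Delta)\text{ is nef}\}.$$
A klt pair has quotient singularities in codimension two. Let $\iota(X)$ be the least common multiple of the orders of the local groups along the codimension two components of $X_{\rm sing}$. Thus $\iota(X)=1$ if $X$ is smooth or terminal. A pair is *$\epsilon$-lc* if all divisors on or over it have log discrepancy at least $\epsilon$.

**Theorem A.** *For every $n\geq1$ and $\epsilon\in(0,1]$ there is $\tau(n,\epsilon)>0$ with the following property. Let $(X,\Delta)$ be a projective $\epsilon$-lc pair of dimension $n$ such that*
$$\iota(X)\,\delta_H(X,\Delta)<\tau(n,\epsilon)$$
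*for some ample Cartier divisor $H$. Then the Albanese map of $X$ is an everywhere defined locally constant fibration. The local product structure can be chosen to preserve every component of $\Delta$ of coefficient at least $\epsilon$.*

**Theorem B.** *Under the same hypothesis, $X$ has a finite quasi-étale cover $X_1\times Z$, where*

- *$X_1$ is a locally constant fibration over an abelian variety, with rationally connected fibre;*
- *$Z$ has canonical singularities, $K_Z\sim0$, and augmented irregularity zero.*

*If $X_{\rm reg}$ is simply connected, then $X\simeq F\times Z$ with $F$ rationally connected.*

Every klt pair is $\epsilon$-lc for some $\epsilon$, so the case $\delta_H=0$ contains Theorems A and B of [Wang20]. By [FGSW26], $\pi_1(Z)$ is finite. Hence the decomposition of the universal cover conjectured in [Wang20] also holds under our hypothesis.

The earlier theorems say that a variety without this structure contains a curve with $K_X\cdot C>0$. Taking $\alpha$ proportional to $H$ gives a uniform bound.

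**Corollary C.** *Let $X$ be a projective terminal variety of dimension $n$ for which the conclusion of Theorem A or B fails. For every ample Cartier divisor $H$ there is a curve $C$ with*
$$K_X\cdot C>\frac{\tau(n,1)}{2H^n}\,H\cdot C.$$

The power of $H^n$ is optimal, and $\tau$ must depend on both $n$ and $\epsilon$ (§6). Our constant is not explicit. We do not know whether $\iota(X)$ can be omitted, nor whether our hypothesis forces $X$ to carry another boundary of defect zero.

The ideas of the proof are as follows.

- We prove that a sheaf of bounded rank and nonpositive degree, which is weakly positive up to a small error, is numerically flat. Its Chern numbers are small and have controlled denominators. This quantifies the flatness criterion used in [CH19, CCM21, Wang20].
- The direct images of $H$ have unbounded rank, so another polarization is needed. We construct a tower of Mori fibre spaces ending at a klt Calabi–Yau variety, and bound its fibres by Birkar's theorems. Such towers are used for exact Calabi–Yau pairs in [BDS24, Bir23]. Here the error has to be carried through the tower.
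- Combinations of the anticanonical divisors of the tower have numerically flat direct images. As in [Cao19, Wang20], this gives a locally constant birational model.
- A further flat subbundle shows that all divisors of $X$ contracted on this model are locally constant.

Section 1 contains the tools and the flatness criterion, and §2 constructs the tower. Direct images are studied in §3. Theorems A and B are proved in §4 and §5, and §6 gives examples.

## 1. Preliminary results

We write $a(E,\cdot)$ for log discrepancies, and $D\succeq D'$ if $D-D'$ is $\mathbb Q$-linearly equivalent to an effective divisor. An open subset is *big* if its complement has codimension at least two. Pullback symbols are often omitted.

### 1.1. Minimal models and Fano type fibrations

We use generalized pairs $(V,B+M)$ whose nef part is semiample on a birational model. Replacing it by a general effective representative on a high resolution gives an ordinary pair. This preserves being $e$-lc for $e\leq1/2$, and the log canonical threshold over the generic point of a given divisor of a base. The results below therefore apply to such generalized pairs.

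**Lemma 1.1.** *Let $V\to W$ be a projective contraction and $(V,B+M)$ a $\mathbb Q$-factorial klt pair with $B+M$ big over $W$. Suppose that $K_V+B+M\sim_{\mathbb Q,W}G\geq0$, that $G$ has Iitaka dimension zero on the generic fibre, and that each prime divisor of $W$ is dominated by a prime divisor not contained in $G$. Then the MMP over $W$ contracts exactly the components of $G$.*

*Proof.* Only components of $G$ can be contracted. By [BCHM10], the transform of $G$ becomes semiample over $W$, hence vertical. It is then very exceptional and relatively nef, so it vanishes by [Bir12, Lemma 3.3]. ∎

**Theorem 1.2 (Birkar).** *Fix $n,v$ and $e>0$. There are positive constants $\delta=\delta(n,e)$ and $\lambda,j_0,l_0$ depending on $n,v,e$ such that the following hold for every $e$-lc pair $(V,\Gamma)$ of dimension at most $n$.*

*(a)* [Bir23, Theorem 1.1] *If $V\to W$ is a contraction, $K_V+\Gamma\sim_{\mathbb Q,W}0$, and $-K_V$ is big over $W$, then the discriminant has coefficients at most $1-\delta$.*

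*(b)* [Bir21, Theorem 1.8] *Let $V$ be projective and $L$ very ample of degree at most $v$. If $\Pi\geq0$ is $\mathbb Q$-Cartier and $L-\Gamma$, $L-\Pi$ are pseudoeffective, then $(V,\Gamma+\lambda\Pi)$ is $e/2$-lc.*

*(c)* [Bir22, Theorem 1.2 and §4] *Let $g:V\to W$ be a contraction of projective varieties, possibly birational, with $-K_V$ ample over $W$ and $K_V+\Gamma\sim_{\mathbb Q}g^*\gamma$. Let $L$ be very ample on $W$ of degree at most $v$, with $L-\gamma$ ample. For positive integers $j,l$ with $j_0\mid j$ and $l\geq l_0$, the divisor $j(lg^*L-K_V)$ is very ample, of degree bounded in terms of $n,v,e,j,l$.*

### 1.2. Positivity for open fibrations

An *open fibration* is a dominant morphism $g:U\to T$ of smooth quasi-projective varieties with the following properties.

- Each prime divisor of $T$ is dominated by a prime divisor of $U$, and no prime divisor of $U$ maps into codimension two.
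- Over a dense open subset of $T$, the variety $U$ is isomorphic in codimension one to a given normal variety $\widehat U$, projective with connected fibres.

An effective divisor $\Theta$ on $U$ is *generically klt* if $(\widehat U,\Theta)$ is klt over a dense open subset of $T$.

**Proposition 1.3.** *Let $g:U\to T$ be an open fibration and let $\Theta\geq 0$ be generically klt.*

*(a) If $K_{U/T}+\Theta\sim_{\mathbb Q}g^*G$, then $G\succeq0$.*

*(b) Suppose that $D$ is integral and $D+g^*\beta\sim_{\mathbb Q}p(K_{U/T}+\Theta)$ for an integer $p>0$. Let $A$ be the restriction of a big $\mathbb Q$-divisor on a smooth compactification of $T$. Then $g_*\mathcal O(D)$ is coherent and reflexive, and $\operatorname{Sym}^{[m]}(g_*\mathcal O(D))(m(\beta+A))$ is generically generated by global sections for some $m>0$.*

*Proof.* Choose a smooth projective model $\bar g:\bar U\to\bar T$ which contains all divisors of $U$ and is generically a log resolution $\mu$ of $(\widehat U,\Theta)$. Extend $G,\beta,D$, and define $\bar\Theta$ by extending the given linear equivalence.

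(a) The canonical bundle formula writes $G$ as discriminant plus moduli part. The discriminant is effective on $T$, because over each prime divisor of $T$ some coefficient of $\bar\Theta$ is nonnegative. The moduli part is $\mathbb Q$-effective by [Amb05, Theorem 3.3].

(b) Adding to $\bar D$ a prime divisor missing from $U$ raises its coefficient in $\bar\Theta$ by $1/p$. For the missing horizontal divisors, arrange that this coefficient lies in $[1-1/p,1)$. Then $\bar D\geq\lfloor\mu^*D\rfloor$ on the generic fibre, so no section is lost there.

Give the missing vertical divisors large coefficients. By Zariski's lemma, a bound for the pole of a section along one component over a prime divisor of $T$ bounds its poles along the other components. Hence $\bar g_*\mathcal O(\bar D)$ agrees with $g_*\mathcal O(D)$ in codimension one on $T$.

Now $\bar\Theta$ is effective and klt on the general fibre. By [CP17, Lemma 5.4] (see [Wang20, §1.1]), the direct image has a singular Hermitian metric with curvature bounded below by a smooth representative of $-\beta$. For divisible $m$, its $m$-th symmetric power twisted by $m\beta$ is semipositively curved, hence weakly positive [PT18]. This gives (b). ∎

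### 1.3. A gap criterion for numerical flatness

In this subsection $(X,B)$ is a projective $e$-lc pair of dimension $n\geq2$, and $H$ is ample and Cartier. Put $\iota=\iota(X)$, $\deg D=D\cdot H^{n-1}$, and $\langle D,D'\rangle=D\cdot D'\cdot H^{n-2}$. We assume that
$$K_X+B\sim_{\mathbb Q}R\geq0,\qquad \deg R\leq e/2.$$

Call a reflexive sheaf $\mathcal E$ *numerically flat* if it is $H$-semistable and $\deg\mathcal E=\widehat{\rm ch}_2(\mathcal E)\cdot H^{n-2}=0$. On a fixed quasi-étale Galois cover $X^\dagger\to X$, all such sheaves become numerically flat vector bundles [LT18, GKPT19, GKPT20]. On a resolution of $X^\dagger$ they carry Simpson's canonical flat connections [Sim92, §3]. These descend to algebraic flat connections on $X_{\rm reg}$. They are compatible with tensor operations, and all morphisms are parallel.

The numbers $\iota\,\widehat c_1^{\,2}\cdot H^{n-2}$ and $\iota\,\widehat c_2\cdot H^{n-2}$ of a reflexive sheaf are integers. Indeed, on a general complete intersection surface, the local contribution of a quotient point with group $G$ lies in $|G|^{-1}\mathbb Z$, and $H$ is a difference of very ample divisors.

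**Lemma 1.4.** *There is $c=c(n,e)$ such that, for all effective divisors $D,D'$,*
$$|\langle D,D'\rangle|\leq c\deg D\deg D',\qquad \langle K_X,D\rangle\leq c\deg D.$$

*Proof.* Fix a finite set of prime divisors containing the components of $R$ and of the divisors in question. Let $D,D'$ now range over this set. Let $\kappa\geq0$ be minimal such that $\langle D,D\rangle\geq-\kappa(\deg D)^2$ for all $D$. The Hodge index theorem for $D/\deg D+D'/\deg D'$ gives
$$\langle D,D'\rangle\leq(2+\kappa)\deg D\deg D'.$$
On a resolution of $D$, the divisor $K+nH$ is pseudoeffective. If $b\leq1-e$ is the coefficient of $D$ in $B$, adjunction gives
$$-n\deg D\leq\langle K_X+D,D\rangle\leq\langle R,D\rangle+(1-b)\langle D,D\rangle.$$
Thus $\langle D,D\rangle\geq-(n/e+1+\kappa/2)\deg D$. Since $\deg D\geq1$, we get $\kappa\leq2n/e+2$. Finally, $\langle K_X,D\rangle\leq\langle R,D\rangle-b\langle D,D\rangle$. ∎

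**Proposition 1.5.** *For each $r$ there is $\eta=\eta(n,e,r)>0$ with the following property. Let $\mathcal E$ be reflexive of rank $r$ with $\deg\mathcal E\leq0$. Suppose that $\operatorname{Sym}^{[m]}\mathcal E(m\beta)$ is generically generated for some $m>0$, where $\beta\geq0$ and $\iota\deg\beta<\eta$. Then $\mathcal E$ is numerically flat.*

*Proof.* Put $\theta=r\deg\beta$, and take $\eta$ small.

**(A) The first Chern class.** Every torsion-free quotient $\mathcal Q$ satisfies $c_1(\mathcal Q)+\operatorname{rk}(\mathcal Q)\beta\succeq0$. Its degree is an integer greater than $-1$. Thus $\mathcal E$ is semistable of degree zero.

The divisor $D_0=c_1(\mathcal E)+r\beta\succeq0$ has degree $\theta$. Lemma 1.4 gives $|\langle c_1,c_1\rangle|\leq4c\theta^2<1/\iota$, so $\langle c_1,c_1\rangle=0$. By the Hodge index theorem, $\langle c_1,\cdot\rangle=0$. We may now assume $r\geq2$.

**(B) The tautological linear system.** Outside a subset of codimension three, $\mathcal E$ is an orbifold vector bundle. Let $X_2$ be this open set and $\pi:\mathbb P\to X_2$ the coarse projectivization. Put $\xi=c_1(\mathcal O(1))+\beta$. Then
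$$K_{\mathbb P}=-r\xi+K_X+D_0,\qquad \xi^r\cdot H^{n-1}=\theta.$$
For divisible $m$, the base ideal $\mathfrak a$ of $|m\xi|$ is trivial on the general fibre.

Set $\nu=1/(r+1)$. Suppose that the locus where $\operatorname{ord}\mathfrak a\geq m\nu$ dominates a divisor of $X$. A general curve $C$ cut out by members of $|kH|$ meets this divisor in at least $k^{n-1}$ points. Blow up a point of that locus in each of $k^{n-1}$ distinct fibres of $\mathbb P_C$. Let $E$ be the exceptional divisor and $f$ the fibre class.

The class $\xi-\nu E$ is relatively ample, so $\xi-\nu E+xf$ is ample for $x\gg0$. It dominates $M_C+xf$, where $M_C$ is the nef class given by the moving part of the restricted system, divided by $m$. Since $M_C^{r-1}\cdot f=1$,
$$k^{n-1}(\theta-\nu^r)+rx\geq(M_C+xf)^r\geq rx.$$
This is impossible for $\theta<\nu^r$.

Averaging general members of $|m\xi|$, we therefore obtain $0\leq\Theta\sim_{\mathbb Q}(r+1)\xi$ such that $(\mathbb P,\Theta)$ is klt over a big open set $X^\circ\subset X_2$.

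**(C) A uniform nef twist.** The divisor $K_{\mathbb P}+\Theta\sim_{\mathbb Q}\xi+K_X+D_0$ is $\pi$-ample. Take a log resolution and compactify it over $X$. As boundary take the closure of the positive part of the crepant boundary over $X^\circ$, which we may assume snc.

This klt pair has a canonical model $(\mathbb P^c,\Theta^c)$ over $X$ [BCHM10], equal to $(\mathbb P,\Theta)$ over $X^\circ$. By the cone theorem, $K_{\mathbb P^c}+\Theta^c+2(n+r)H$ is nef. Over $X_2$, its relative canonical algebra is contained in that of $(\mathbb P,\Theta)$. So on a common resolution, $K_{\mathbb P}+\Theta$ exceeds $K_{\mathbb P^c}+\Theta^c$ by an effective divisor supported over $X_2\setminus X^\circ$. Hence
$$\xi+K_X+D_0+2(n+r)H$$
is nonnegative on all complete curves in $\mathbb P$ which meet $\pi^{-1}(X^\circ)$.

Let $S\subset X_2$ be a general surface cut out by multiples of $H$. A $\xi$-negative curve in $\mathbb P_S$ lies in the base locus and is not in a fibre. It therefore maps onto $D\cap S$ for one of finitely many prime divisors $D\subset X$. Lemma 1.4 bounds its intersection with $K_X+D_0$ by $2c$ times its $H$-degree. Thus $\xi'=\xi+c'H$ is nef on $\mathbb P_S$, where $c'=2c+2(n+r)$.

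**(D) The second Chern class.** On a resolution of $\mathbb P_S$ and of $\mathfrak a$, write $\xi=M+G$, with $M$ nef, $G\geq0$, and $\dim\pi(G)\leq1$. The numbers $y_i=G\cdot H\cdot\xi'^{\,i-1}\cdot M^{r-i}$ are nonnegative. Since $G\cdot H^2=0$, on this resolution we have
$$\xi^r\cdot H=M^r\cdot H+\sum_{i=1}^ry_i,$$
$$\xi^{r+1}=M^{r+1}+\sum_{i=0}^rG\cdot\xi'^{\,i}\cdot M^{r-i}-c'\sum_{i=1}^riy_i\geq-rc'\,\xi^r\cdot H.$$
Therefore $\xi^{r+1}\cdot H^{n-2}\geq-rc'\theta$ on $\mathbb P$. By (A), the left side equals $\binom{r+1}2\langle\beta,\beta\rangle-\widehat c_2\cdot H^{n-2}$. Together with the orbifold Bogomolov inequality, this gives
$$0\leq\widehat c_2\cdot H^{n-2}\leq\tbinom{r+1}2c(\deg\beta)^2+rc'\theta<1/\iota.$$
Hence $\widehat c_2\cdot H^{n-2}=0$. ∎

## 2. Birational geometry of $X$

Both theorems are clear for curves if $\tau\leq\epsilon$. We may decrease $\epsilon$ to make it rational.

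**General Setting 2.1.** Let $n\geq2$, $e=\epsilon/2$, and $\iota\,\delta_H(X,\Delta)<\tau$. Choose a big divisor $\alpha$ with $\iota\deg\alpha<\tau$ and $\alpha-(K_X+\Delta)$ ample. Adding a general representative of the latter class to $\Delta$, we obtain an $e$-lc pair $(X,B)$ with
$$B\geq\Delta,\qquad K_X+B\sim_{\mathbb Q}R\geq0,\qquad \deg R<\tau/\iota.$$
We also use a rational parameter $s>0$. *Bounded* means bounded in terms of $n$ and $\epsilon$ only. All bounded constants are fixed first, then $s$ is chosen sufficiently small, and finally $\tau\ll s$.

A *divisor of a function field* is a divisorial valuation. Its restriction to a subfield is either trivial, in which case it is *horizontal*, or of the form $m_E\operatorname{ord}_P$, in which case the divisor $E$ *lies over* $P$. A divisor of a subfield of $\mathbb C(X)$ is *visible* if some prime divisor on $X$ lies over it. The visible divisors and the prime divisors on any given model of the subfield agree up to finitely many exceptions.

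On a smooth model containing all visible divisors, let $\deg D$ be the degree of the pullback of $D$ to $X$. It is nonnegative on pseudoeffective classes, at least $1$ on visible prime divisors, and zero on the other prime divisors.

**Proposition 2.2.** *There are a bounded constant $\Lambda$ and the following data.*

*(a) An almost holomorphic map $\phi:X\dashrightarrow Y$ with rationally connected general fibre, where $Y$ is projective and klt with $K_Y\sim_{\mathbb Q}0$. The prime divisors on $Y$ are exactly the visible divisors of $\mathbb C(Y)$.*

*(b) Open fibrations $U_0\to\dots\to U_k=Y_0$, with $k\leq n$, where $Y_0\subset Y$ is big, each $U_i$ is smooth over $Y_0$, and $U_0$ is birational to $X$ over $Y$. Exactly one prime divisor of $U_i$ lies over each prime divisor of $U_{i+1}$.*

*(c) Effective divisors $N_i$ on $U_i$ and rational numbers $s_i\in(0,s)$ such that, with $K_i=K_{U_i/Y_0}$,*
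$$K_i+(1-s_i)N_i\sim_{\mathbb Q}K_{i+1}+N_{i+1}.\tag{2.1}$$
*The divisor $\beta=N_k$ is the restriction of a big divisor on a smooth compactification, and $\iota\deg\beta<\tau/s$.*

*(d) Over a dense open set $Y^\circ\subset Y_0$, a tower of Mori fibre spaces $\widehat V_0\to\dots\to\widehat V_k=Y^\circ$. Each $\widehat V_i$ is $\mathbb Q$-factorial and isomorphic to $U_i$ in codimension one over $Y^\circ$. The pair $(\widehat V_i,N_i)$ is $1/\Lambda$-lc, and $K_i$ has Cartier index at most $\Lambda$ on $\widehat V_i$. There are divisors*
$$L_i=-\sum_{h=i}^{k-1}l_{ih}K_h,\qquad l_{ih}\in\mathbb Z\cap[1,\Lambda],$$
*which are very ample of degree at most $\Lambda$ on the general fibre $F_i$ of $\widehat V_i\to Y^\circ$. Moreover, $L_i-L_{i+1}$ is ample on $F_i$.*

*(e) Each prime divisor $E\subset U_0$ has coefficient at least $1-a(E,X,B)$ in $N_0$.*

*Proof.* **Step 1: Descending the tower.** A *stage* is a generalized pair $(V,B_V+M_V)$, together with a rational number $e_V\in(0,1/2]$, such that:

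- $V$ is a smooth projective model of a subfield algebraically closed in $\mathbb C(X)$, and contains all its visible divisors;
- $B_V$ is snc with coefficients in $[0,1-e_V]$, and $M_V$ is ample;
- $K_V+B_V+M_V$ is big, of degree less than $\tau/\iota$.

Let $b_V(E)$ be the coefficient of $E$ in $B_V$ if $E\subset V$. Put $b_V(E)=1-e_V$ if $E$ is exceptional over $V$.

The first stage is a log resolution of $(X,B)$ with $e_V=e$. Its boundary is the strict transform of $B$ plus the exceptional divisors with coefficient $1-e$, and its nef part is a small ample divisor.

We stop when $K_V+(1-s)(B_V+M_V)$ is pseudoeffective. Otherwise, let $u\in(0,s)$ be maximal such that $K_V+(1-u)(B_V+M_V)$ is pseudoeffective. By [BCHM10], $u$ is rational, and this divisor has a semiample model which is not big. A $K$-MMP over its ample model gives a birational contraction $V\dashrightarrow V'$ and a Mori fibre space $g:V'\to Z$ with
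$$K_{V'}+(1-u)(B_{V'}+M_{V'})\sim_{\mathbb Q}g^*\gamma,\qquad\gamma\text{ nef}.$$
Let $a'(E)$ denote the log discrepancies of this pair. They are at least those on $V$, so
$$\rho(E):=a'(E)-1+(1-u)b_V(E)\geq0,$$
with equality for $E\subset V'$.

For a divisor $P$ of $\mathbb C(Z)$, put $t(P)=\min_{E\text{ over }P}a'(E)/m_E$. Choose a smooth model $W_P\to Z$ containing $P$. Choose a resolution $V_P$ mapping to $V$, $V'$ and $W_P$, on which $\sum b_V(E)E$ is snc. Put
$$c(P)=\min\{\rho(E)/m_E\mid E\subset V_P\text{ lies over }P\},$$
and fix a divisor $E_P$ attaining this minimum. For $P\subset Z$ we take the unique divisor of $V'$ over $P$, and $c(P)=0$.

With $\delta=\delta(n,e_V)$, which we take rational and at most $1/2$, we claim that
$$\delta\leq t(P)-c(P)\leq1.\tag{2.2}$$
The upper bound follows by testing on $E_P$. For the lower bound, work near the generic point of $P$ in $W_P$. There
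$$K_{V_P}+(1-u)\Big(\sum b_V(E)E+M_V\Big)\sim_{\mathbb Q,W_P}\sum\rho(E)E-c(P)g^*P.$$
Lemma 1.1 contracts the right side. The resulting pair is $e_V$-lc and relatively Calabi–Yau, with relatively big boundary. The log canonical threshold of $g^*P$ is now $t(P)-c(P)$. Theorem 1.2(a) proves (2.2).

Choose a smooth projective model $W\to Z$ which contains all visible divisors, and on which the moduli part descends to a nef divisor $M^0$ [Fil20, Theorem 1.4]. We also require the discriminant and the exceptional divisors to have snc union. Put
$$B_W=\sum_{P\subset W}(1-t(P)+c(P))P,\qquad e_W=\delta.$$
Then $K_W+B_W+M^0\sim_{\mathbb Q}\gamma+\sum c(P)P$. This divisor is pseudoeffective. All visible divisors of $\mathbb C(V)$ lie on $V$, so its degree is at most
$$\deg\gamma+\sum_{E\subset V}\rho(E)\deg E=\deg\big(K_V+(1-u)(B_V+M_V)\big)<\tau/\iota.$$
Adding a small ample divisor to $M^0$ gives $M_W$ and the next stage. By (2.2),
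$$b_W(P)\geq1-t(P)+c(P)\quad\text{for every divisor }P\text{ of }\mathbb C(W).\tag{2.3}$$

We obtain stages $V_0,\dots,V_k$ with $k\leq n$. The numbers $e_{V_i}$ depend only on $n,\epsilon$ and $i$. Denote the successive values of $u$ by $s_i$. The general fibre of $X\dashrightarrow V_k$ is rationally connected by [HM07, GHS03].

**Step 2: The last stage is Calabi–Yau.** Put $W=V_k$, $d=\dim W$, and $\beta=B_W+M_W$. We may assume $d>0$. The stopping condition gives $s\deg\beta<\tau/\iota$.

Let $\pi:\widetilde X\to X$ and $g:\widetilde X\to W$ be a common resolution, and put $Q=\pi_*g^*K_W$. This is an integral divisor with $\deg Q<1$ and $Q+\beta\succeq0$. By Proposition 1.5, it becomes a numerically trivial line bundle on $X^\dagger$. In particular, $Q$ is $\mathbb Q$-Cartier and $Q\equiv0$.

For the rest of this step we may blow up $W$, which does not change $Q$. So assume that the sum $\Sigma$ of the invisible prime divisors of $W$ is snc.

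The divisor $G=g^*K_W-\pi^*Q$ is $\pi$-exceptional. Pull the natural map $\mathcal O(Q)\to\Omega_X^{[d]}$ back to $X^\dagger$. By [GKKP11], it extends to a resolution of $X^\dagger$ dominating $\widetilde X$. On this resolution, the map $g^*K_W\to\Omega^d$ vanishes to order $0$ along horizontal divisors, and to order $m_E-1$ along a divisor $E$ dominating a divisor of $W$. In these two cases we get, respectively,
$$\operatorname{ord}_EG\geq0,\qquad \operatorname{ord}_EG\geq1-m_E.\tag{2.4}$$

Since $G$ is numerically trivial on the general fibre, the first inequality shows that $G$ is vertical. By Zariski's lemma and the negativity lemma, $G=g^*G_W$ for some $G_W\equiv K_W$. The divisor $G_W$ is supported on $\Sigma$, and its coefficients exceed $-1$ by (2.4).

For small $x>0$, the klt adjoint $K_W+(1-x)\Sigma$ is thus numerically equivalent to an effective divisor with support $\Sigma$. Its numerical dimension is zero, because $g^*\Sigma$ is $\pi$-exceptional. By [Gon11], it has a good minimal model $Y$, and exactly $\Sigma$ is contracted. So $Y$ is klt, $K_Y\sim_{\mathbb Q}0$, and its prime divisors are the visible ones.

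Every prime divisor of $X$ now dominates $Y$ or a divisor of $Y$. Hence quasi-étale covers of $Y$ induce quasi-étale covers of $X$. Apply this to the index one cover $Y'\to Y$, which is not uniruled, and let $X'\to X$ be the induced cover. The fibres of a resolution of $X'$ are rationally chain connected [HM07]. Therefore $X'\dashrightarrow Y'$ is almost holomorphic, and so is its quotient $X\dashrightarrow Y$. This proves (a).

**Step 3: Ascending the tower.** By descending induction we construct:

- a set $\mathcal D_i$ of divisors of $\mathbb C(V_i)$, which agrees with the prime divisors on $V_i$ up to finitely many exceptions;
- coefficients $b_i\geq b_{V_i}$ on $\mathcal D_i$;
- a nef part $M_i$ such that $M_i-M_{V_i}$ is semiample on a birational model.

We put $N_i=\sum_{E\in\mathcal D_i}b_i(E)E+M_i$. For $i=k$, take the visible divisors, $b_k=b_{V_k}$, and $M_k=M_{V_k}$.

Use the notation of Step 1 for $V=V_i$ and $W=V_{i+1}$. Let $\mathcal D_i$ consist of the horizontal prime divisors on $V'$ and the divisors $E_P$ with $P\in\mathcal D_{i+1}$. Put
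$$M_i=M_V+\frac{g^*(M_{i+1}-M^0)}{1-u}.$$
On horizontal divisors let $b_i=b_V$. On the others define $b_i$ by
$$1-(1-u)b_i(E_P)=a'(E_P)+m_{E_P}\big(1-b_{i+1}(P)-t(P)\big).\tag{2.5}$$
By (2.3), the right side is at most $a'(E_P)-\rho(E_P)$. Thus $b_i(E_P)\geq b_V(E_P)$.

Let $Y_0$ be a big smooth open subset of $Y$ which is also open in $V_k$. Let $U_i\to U_{i+1}$ be a smooth quasi-projective model whose prime divisors are exactly $\mathcal D_i$. The canonical bundle formula and (2.5) give (2.1). Since $b_{V_0}(E)\geq1-a(E,X,B)$ for every $E$, we also get (e).

By the definition of $t(P)$, the right side of (2.5) is at least $m_{E_P}(1-b_{i+1}(P))$. If $b_{i+1}(P)<1/2$, it follows that $m_{E_P}=1$ and $b_i(E_P)\leq2b_{i+1}(P)$. Now $b_k\leq\deg\beta<2^{-n-1}$. So all divisors of the $U_i$ lying over divisors of $Y$ have multiplicity one. After removing subsets of codimension two, each $U_i$ is smooth over $Y_0$.

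**Step 4: Bounded projective models.** We prove (d) by descending induction, starting with $\widehat V_k=Y^\circ$ and $L_k=0$, and shrinking $Y^\circ$ as needed. Suppose that $(\widehat V_{i+1},N_{i+1})$ is $e'$-lc, where $e'\leq e_V$ is bounded away from zero.

Put $a^\sharp(E)=a'(E)$ for $E$ horizontal over $\widehat V_{i+1}$. For $E$ over $P$, put
$$a^\sharp(E)=a'(E)+m_E\big(a(P,\widehat V_{i+1},N_{i+1})-t(P)\big).$$
All these numbers are at least $e'$. They are the log discrepancies of a generalized sub-pair with nef part $(1-u)M_i$, whose adjoint is the pullback of $K_{\widehat V_{i+1}}+N_{i+1}$. On $\mathcal D_i$ its coefficients are $(1-u)b_i$.

Take a log resolution, projective over $\widehat V_{i+1}$, which maps to $V'$ and contains the members of $\mathcal D_i$ over $Y^\circ$. Raise the coefficients of its finitely many other prime divisors to $1-e'/2$. Lemma 1.1 contracts exactly these divisors. We obtain a $\mathbb Q$-factorial model $\widehat V_i$ such that $(\widehat V_i,(1-u)N_i)$ is $e'$-lc.

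Its generic fibre over $\widehat V_{i+1}$ is isomorphic in codimension one to that of $V'\to Z$. All its vertical divisors are $\mathbb Q$-pullbacks. So its relative Picard number is one, and it is a Mori fibre space.

On the fibres over $Y^\circ$, relation (2.1) gives
$$K_{i+1}+N_{i+1}\sim_{\mathbb Q}\sum_{i<h<k}s_hN_h.$$
It also expresses each $N_h$ as a combination of $L_h,\dots,L_{k-1}$ with bounded coefficients. Hence $L_{i+1}-(K_{i+1}+N_{i+1})$ is ample on $F_{i+1}$ for small $s$.

Theorem 1.2(c) now gives $L_i=j(lL_{i+1}-K_i)$, with $j$, $l$ and the degree bounded. Increasing $l$ by one makes $L_i-L_{i+1}$ ample. Finally, Theorem 1.2(b), applied with a bounded multiple of $L_i$, shows that $(F_i,N_i)$ is $e'/2$-lc for small $s$.

Replacing the nef parts by general effective representatives completes the proof. ∎

If $Y$ is a point, $X$ is rationally connected and there is nothing to prove. From now on $\dim Y>0$. We remove subsets of codimension two from $Y_0$ without further mention.

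## 3. Numerical flatness of the direct images

Assume $k>0$, and put $F=F_0$. Call a reflexive sheaf on $Y_0$ *numerically flat* if the reflexive extension of its pullback to $X$ is numerically flat.

**Lemma 3.1.** *Such sheaves carry algebraic flat connections on $Y_0$, compatible with tensor operations, for which all morphisms are parallel.*

*Proof.* Write the canonical connection on $X_{\rm reg}$ in a frame pulled back from $Y_0$. A general fibre of $\phi$ is compact, rationally connected and of klt type. So it has no reflexive $1$-forms [GKKP11]. The connection matrix therefore lies in $\phi^*\Omega^1_Y$ near general fibres, and its coefficients are constant on these fibres. It is thus the pullback of a matrix of rational forms on $Y$. These forms have no poles, because each prime divisor of $Y$ is visible and a pole persists under pullback. ∎

**Lemma 3.2.** *There is a bounded constant $\Lambda_1$ with the following property. Let $T\to Y_0$ be a smooth morphism from a quasi-projective variety, and let $G$ be a divisor on $T$. If $\sum_{i<k}N_i+G\succeq0$ on $U_0\times_{Y_0}T$, then $\Lambda_1\beta+G\succeq0$ on $T$.*

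*Proof.* The base change of the tower is again a tower of open fibrations. Suppose that $0\leq\Pi\sim_{\mathbb Q}N_i+G'$ at level $i$, where $G'$ comes from level $i+1$.

On a general fibre between these levels, $N_i$ is a $1/\Lambda$-lc boundary, and $L_i$ is very ample of degree at most $\Lambda$. By Theorem 1.2(b), there is a rational $\lambda\in(0,1/2]$, bounded away from zero, such that $\Theta=(1-s_i-\lambda)N_i+\lambda\Pi$ is generically klt. By (2.1),
$$K_i-K_{i+1}+\Theta\sim_{\mathbb Q}N_{i+1}+\lambda G'.$$
Proposition 1.3(a) gives $\lambda^{-1}N_{i+1}+G'\succeq0$. Iterating proves the lemma with $\Lambda_1=(1+\lambda^{-1})^n$. ∎

Put $\alpha_i=K_i+N_i$ and $\alpha^+=\alpha_0+sN_0$. By (2.1),
$$\alpha_i\sim_{\mathbb Q}\beta+\sum_{h=i}^{k-1}s_hN_h\geq0.$$
Fix integers $\ell,p>0$, and consider a divisor
$$D=-\sum_{i<k}l_iK_i=\sum_{i<k}l_i(N_i-\alpha_i),\qquad l_i\in\mathbb Z\cap[1,\ell].\tag{3.1}$$
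If $s(n\ell+2p)\leq1/2$, then
$$D\preceq\ell\sum_{i<k}N_i,\qquad D-p\alpha^++(n\ell+p)\beta\succeq\sum_{i<k}(l_i-\tfrac12)N_i.\tag{3.2}$$
For an integral divisor $D$ on $U_0$, write $\mathcal V(D)$ for the direct image of $\mathcal O_{U_0}(D)$ on $Y_0$.

**Proposition 3.3.** *Let $\ell$ be bounded, and let $D$ as in (3.1) be very ample on $F$. Then $\mathcal V(D)$ is numerically flat.*

*Proof.* On $F$, both $\Lambda'L_0-D$ and $\Lambda'L_0-N_0$ are ample for a bounded $\Lambda'$. In particular, the rank $r$ of $\mathcal V(D)$ is bounded.

*Lower bound.* By (3.2), there is an effective divisor
$$\Pi\sim_{\mathbb Q}D-p\alpha_0+(n\ell+p)\beta.$$
On $F$ we have $\Pi\preceq D$, whatever $p$ is. By Theorem 1.2(b), we can therefore fix a bounded $p$ such that $N_0+\Pi/p$ is generically klt. Since
$$D+(n\ell+p)\beta\sim_{\mathbb Q}p(K_0+N_0+\Pi/p),$$
Proposition 1.3(b) shows that $\operatorname{Sym}^{[m]}\mathcal V(D)(m(n\ell+p+1)\beta)$ is generically generated for some $m$.

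*Upper bound.* We use Viehweg's fibre product trick. The inclusion $\det\mathcal V(D)\subset\mathcal V(D)^{\otimes r}$ gives
$$\sum_{h=1}^r\operatorname{pr}_h^*D-\det\mathcal V(D)\succeq0$$
on the $r$-fold fibre product of $U_0$ over $Y_0$. Use (3.2), and apply Lemma 3.2 to one factor at a time. We obtain $\det\mathcal V(D)\preceq r\ell\Lambda_1\beta$. The degree of $\mathcal V(D)$ is thus an integer less than $1$.

Since $\iota\deg\beta<\tau/s$, Proposition 1.5 applies. ∎

## 4. The Albanese map

### 4.1. A locally constant model

**Theorem 4.1.** *There is a projective locally constant fibration $\widetilde{\mathcal X}\to Y_0$, birational to $X$ over $Y$, with smooth rationally connected fibre, such that:*

- *its flat structure is induced by an algebraic flat connection on a vector bundle;*
- *every prime divisor on $X$ is a divisor on $\widetilde{\mathcal X}$;*
- *the components of $\Delta$ of coefficient at least $\epsilon$ are locally products of a divisor in the fibre with the base.*

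*Proof.* If $k=0$, take $\widetilde{\mathcal X}=Y_0$. In this case $\Delta\leq\beta$ has no coefficient at least $\epsilon$. Assume $k>0$, and put $\Gamma=(1+s)N_0$, so that $K_0+\Gamma=\alpha^+$.

**Step 1: Discrepancies of the divisors of $X$.** Let $V$ be a normal model of $\mathbb C(X)$ all of whose prime divisors lie on $U_0$. Suppose that $N_0$ is $\mathbb Q$-Cartier on $V$ and that $K_V$ has index at most $\Lambda$. We claim that
$$a(E,V,\Gamma)\leq1\tag{4.1}$$
for every prime divisor $E\subset X$ with a centre on $V$.

Choose compatible canonical divisors, and write $K_X+B+\Phi=R$ with $\Phi$ a $\mathbb Q$-principal divisor. Proposition 2.2(e) gives $K_V+N_0+\Phi\geq0$. Hence
$$a(E,V,N_0)\leq1+\operatorname{ord}_ER\leq1+\tau.$$
If $a(E,V,0)\leq1$, then (4.1) is clear. Otherwise $a(E,V,0)\geq1+1/\Lambda$, and
$$a(E,V,\Gamma)\leq(1+s)(1+\tau)-s(1+1/\Lambda)\leq1.$$

**Step 2: Choice of the polarization.** By Theorem 1.2(b), we may assume that $(\widehat V_0,\Gamma)$ is $1/(2\Lambda)$-lc. By (4.1) and [BCHM10], we can extract over $\widehat V_0$ exactly the horizontal divisors $E\subset X$ with $a(E,\widehat V_0,0)>1$, on a $\mathbb Q$-factorial model. Let $F^+\to F$ be the general fibre of this extraction.

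Let $F^-\to F$ be the relative ample model of $-K_{F^+}$. The crepant boundary on $F^-$ is effective, and $L_0-\alpha^+$ is ample on $F$ for small $s$. Apply Theorem 1.2(c) to $F^-\to F$ and to the identity of $F$. We obtain bounded integers $j$ and $l\geq1/\epsilon$ such that $j(lL_0-K_{F^-})$ is very ample on $F^-$, and
$$L=j(lL_0-K_0),\qquad L'=j(lL_0-2K_0)$$
are very ample on $F$.

Let $\Delta_0$ be the reduced sum of those components of $\Delta$ which have coefficient at least $\epsilon$ and lie on $U_0$. Since $\epsilon\Delta_0\leq N_0$, it has bounded degree on $F$. After a bounded increase of $l$, the divisor $L-\Delta_0$ has a nonzero section on $F$.

Finally, fix a bounded $t\geq2$ such that $F$, embedded by $|L|$, is cut out by forms of degree $t$, and $\operatorname{Sym}^tH^0(F,L)\to H^0(F,tL)$ is surjective.

**Step 3: The model $U_0$ is locally constant in codimension one.** By Proposition 3.3, the sheaves $\mathcal V=\mathcal V(L)$, $\mathcal V(tL)$ and $\mathcal V(L')$ are numerically flat. The map $\operatorname{Sym}^t\mathcal V\to\mathcal V(tL)$ is parallel and generically surjective, hence surjective. Its kernel defines a locally constant fibration
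$$\psi:\mathcal X\subset\mathbb P(\mathcal V)\longrightarrow Y_0$$
with fibre $F$. It agrees with $\widehat V_0$ over a dense open set, and $\psi_*\mathcal O(t)=\mathcal V(tL)$.

Let $P\subset Y_0$ be a prime divisor, $\mathcal X_P=\psi^{-1}(P)$, and $E$ the divisor of $U_0$ over $P$. We show that $E=\mathcal X_P$.

Work over the generic point of $P$. Since $E$ has multiplicity one, $\mathcal V$ generates $\mathcal O(L)$ at the generic point of $E$. So $\mathcal O(1)$ pulls back to $\mathcal O(L)$ there. The equality $\psi_*\mathcal O(t)=\mathcal V(tL)$ then says that each section of $\mathcal O(t)$ has the same order along $E$ as along $\mathcal X_P$.

The same holds for sections of $\mathcal L'=\mathcal O(1)(-jK_{\mathcal X/Y_0})$. Indeed, $\mathcal O(t)\otimes\mathcal L'^{-1}$ is relatively generated, so we can multiply by one of its sections which does not vanish at the centre of $E$. Writing $a_P=a(E,\mathcal X,0)$, we conclude that
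$$\mathcal V(L')=\psi_*\mathcal L'\otimes\mathcal O\Big(-j\sum_P(a_P-1)P\Big).$$

Both $\mathcal V(L')$ and $\psi_*\mathcal L'$ are flat, so they have degree zero. The pair $(\mathcal X,\mathcal X_P)$ is plt over the generic point of $P$. Hence $a_P\geq1$, with equality only if $E=\mathcal X_P$. Since $\deg P>0$, equality holds for all $P$. Thus $\mathcal X$ and $U_0$ are isomorphic in codimension one.

A resolution of $F$ has $h^{0,1}=h^{0,2}=0$. Over a small ball in $Y_0$, every divisorial sheaf on $\mathcal X$ is therefore pulled back from $F$. In particular, $N_0$ is $\mathbb Q$-Cartier on $\mathcal X$, and (4.1) applies to $V=\mathcal X$.

**Step 4: Two flat subbundles.** Let $U^+\to Y_0$ be a smooth model whose prime divisors are those of $\mathcal X$, together with all $E\subset X$ such that $a(E,\mathcal X,0)>1$. This is an open fibration whose general fibre is isomorphic to $F^+$ in codimension one. By (4.1), the crepant boundary $\Gamma^+$ on $U^+$ is effective. Consider the integral divisor
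$$L^+=j(lL_0-K_{U^+/Y_0})=L-j\sum_{E\subset U^+}\big(a(E,\mathcal X,0)-1\big)E.$$
We have
$$L^+-p\alpha^+=j\Gamma^++jlL_0-(j+p)\alpha^+.$$
For bounded $p$, apply (3.2) on $\mathcal X$ and pull back. This gives an effective divisor $\Pi\sim_{\mathbb Q}L^+-p\alpha^++c\beta$, with $c$ bounded.

On $F^+$, the divisor $\Pi$ is bounded above by the pullback of an effective divisor $\mathbb Q$-linearly equivalent to $L|_F$. Theorem 1.2(b) therefore lets us fix a bounded $p$ such that $\Gamma^++\Pi/p$ is generically klt.

Let $\mathcal V^+\subset\mathcal V$ be the direct image of $\mathcal O_{U^+}(L^+)$. Its rank is bounded, and its degree is nonpositive by semistability. Propositions 1.3(b) and 1.5 show that it is numerically flat. By Lemma 3.1, it is a parallel subbundle.

The nonzero subsheaf $\mathcal V(L-\Delta_0)\subset\mathcal V$ is a parallel subbundle for the same reason. Indeed, $\Delta_0\leq N_0/\epsilon$, and the coefficient of $-K_0$ in $L$ is at least $1+1/\epsilon$. So (3.2) gives $L-\Delta_0-p\alpha_0+c\beta\succeq0$, and the lower bound argument of Proposition 3.3 applies.

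The base locus of this second subbundle is locally a product. Hence so are its divisorial components, which include those of $\Delta_0$.

**Step 5: Extraction of the divisors of $X$.** The base ideal $\mathfrak b\subset\mathcal O_{\mathcal X}$ of $\mathcal V^+$ is locally pulled back from an ideal $\mathfrak b_F$ on $F$. The general fibre of $\mathcal V^+$ is
$$H^0(F^+,L^+)=H^0\big(F^-,j(lL_0-K_{F^-})\big),$$
and the latter system is free. Thus $(F,\mathfrak b_F^{1/j})$ has the same log discrepancies as $(F^-,0)$, and is klt.

By the definition of $L^+$, every prime divisor $E\subset X$ satisfies $a(E,\mathcal X,\mathfrak b^{1/j})\leq1$. Take a log resolution of $(F,\mathfrak b_F^{1/j})$ on which the components of the positive part of the boundary are disjoint. All divisors exceptional over its product with a ball have log discrepancy greater than $1$. Hence each $E\subset X$ which is exceptional over $\mathcal X$ is locally a product.

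Successively blow up the centres of these finitely many divisors, and apply functorial resolution. These operations preserve local constancy. After finitely many steps they give $\widetilde{\mathcal X}$. ∎

Only finitely many bounded constants have been used. We now fix $s$, and then $\tau=\tau(n,\epsilon)$.

### 4.2. Proof of Theorem A

Both $X$ and $Y$ have rational singularities, and the general fibre of $\phi$ is rationally connected. So their Albanese maps are morphisms to the same abelian variety $A=\mathbb C^q/\pi_1(A)$.

By [Wang20, Theorem A], the map $Y\to A$ is locally constant. A basis of the constant vector fields on $A$ therefore lifts to commuting vector fields on $Y$. Lift these horizontally to $\widetilde{\mathcal X}$. The lifts are algebraic, and they commute because the connection is flat.

By Theorem 4.1, they define rational vector fields on $X$ without poles. Since $X$ is normal and projective, they integrate to an action of $\mathbb C^q$ covering the translations of $A$. If $X_0$ is the fibre over the origin, this action gives
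$$X\simeq(\mathbb C^q\times X_0)/\pi_1(A).$$
The fibres are connected, because those of $\phi$ and of $Y\to A$ are. The vector fields are tangent to the components of $\Delta$ of coefficient at least $\epsilon$, so the action preserves these components. ∎

## 5. The decomposition theorem

*Proof of Theorem B.*

**Step 1: A birational product.** There is a quasi-étale cover $A\times Z_0\to Y$, where $A$ is abelian and $Z_0$ is canonical, with $K_{Z_0}\sim0$ and augmented irregularity zero. Every linear representation of $\pi_1((Z_0)_{\rm reg})$ has finite image. For both facts, see [GGK19].

After a further cover of $Z_0$, the monodromy in Theorem 4.1 thus factors through $\pi_1(A)$. The pullback of $\widetilde{\mathcal X}$ is then a big open subset of $T\times Z_0$, where $T\to A$ is a smooth projective locally constant fibration with rationally connected fibre. This identification is algebraic: the underlying isomorphism of flat vector bundles extends to their reflexive extensions, where GAGA applies.

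Let $X'\to X$ be the induced quasi-étale cover. By Theorem 4.1, the birational map $T\times Z_0\dashrightarrow X'$ extracts no divisor.

**Step 2: Descent of the product.** Let $\widetilde Z_0$ be a resolution of $Z_0$, and let $D$ be the pullback to $T\times\widetilde Z_0$ of a very ample divisor on $X'$. Since no divisor is extracted, the complete system $|D|$ defines the map to $X'$.

As $q(\widetilde Z_0)=0$, we have $\mathcal O(D)\simeq\mathcal O(D_1)\boxtimes\mathcal O(D_2)$. By the Künneth formula, the map is a product of two birational maps, and
$$X'\simeq X_1\times Z.$$
This is the argument of [Dru18, Lemma 4.6], applied to a rational contraction.

For a prime divisor $P\subset Z_0$, some divisor of $X'$ lies over $A\times P$. It can only be $T\times P$. Hence $Z_0\dashrightarrow Z$ is an isomorphism in codimension one, and $Z$ has the asserted properties.

The map $T\dashrightarrow X_1$ extracts no divisor, so the commuting horizontal vector fields of $T$ are regular on $X_1$. As in §4.2, $X_1\to A$ is locally constant. Its fibre is rationally connected.

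If $X_{\rm reg}$ is simply connected, then $X'=X$ and $A$ is a point. This proves the last assertion. ∎

*Proof of Corollary C.* If there is no such curve, then $-K_X+\frac{\tau(n,1)}{2H^n}H$ is nef. Hence $\delta_H(X,0)\leq\tau(n,1)/2$, and $\iota(X)=1$. ∎

## 6. Examples

Let $V$ be a stable bundle of rank $n-1\geq1$ and degree $-1$ on an elliptic curve. Put $X=\mathbb P(V\oplus\mathcal O)$, with tautological class $\zeta$ and fibre class $f$. Then $-K_X\equiv n\zeta+f$, and the nef cone is spanned by $f$ and $\zeta+f/(n-1)$.

The Albanese map of $X$ is not locally constant. Otherwise $V\oplus\mathcal O$ would be semi-homogeneous, hence semistable.

**Dependence on $n$.** The class $-K_X+f/(n-1)$ is nef. For $H=\zeta+2f$ we have $f\cdot H^{n-1}=1$. Therefore $\tau(n,1)\leq1/(n-1)$.

**Dependence on $\epsilon$.** For $n=2$, let $\Delta$ be $1-\epsilon$ times the sum of the two disjoint sections. Then $-(K_X+\Delta)+\epsilon f$ is nef. Therefore $\tau(2,\epsilon)\leq\epsilon$.

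**The power of the degree.** For $k\geq2$, the divisor $H_k=\zeta+kf$ is ample, $H_k^n=nk-1$, and $-K_X+\frac2kH_k$ is nef. Hence $1/H^n$ in Corollary C cannot be replaced by $1/(H^n)^x$ for any $x<1$.
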